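\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathrm D}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\E}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\noindent{\LARGE\bf Classification of second-order partial differential equations in two independent variables with at least ten contact symmetries\par}

\vspace{6mm}\noindent\hspace*{8mm}\parbox{140mm}{\small
We find all analytic scalar second-order partial differential equations in two independent variables that admit at least ten linearly independent contact symmetries. No assumption is made on the type or on the form of the equation. Near a generic point, such an equation is contact equivalent to a linear equation, to the elliptic Liouville equation, to Cartan's parabolic equation with symmetry algebra~$G_2$, or to a hyperbolic equation of one of eight explicit forms. Consequently, the local symmetry dimension is at most nine, equal to fourteen, or infinite. For hyperbolic and elliptic Monge--Amp\`ere equations, which include all quasilinear wave and elliptic equations, nine can be replaced by eight. Both bounds are sharp.}
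\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Group classification of second-order equations in two independent variables began with Lie's study of linear equations~\cite{Lie}. Nonlinear equations have since been treated class by class, see, e.g., \cite{BCP,LZM,VBP} and references therein. In particular, Vaneeva, Bihlo and Popovych~\cite{VBP} classified the nonlinear wave and elliptic equations $u_{tt}=f(x,u)u_{xx}+g(x,u)$. In their list, the Lie invariance algebra has dimension at most five, except for the Liouville equations, where it is infinite-dimensional. Other lists show similar gaps. Behind all of them stand two questions that do not depend on the choice of a class. How large can a finite-dimensional symmetry algebra be? Which equations have an infinite-dimensional one?

In the present paper, we answer both questions for the class of all analytic equations
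\begin{equation}\label{eq:E}
\E\colon\quad H(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0,\qquad (H_{u_{xx}},H_{u_{xy}},H_{u_{yy}})\ne(0,0,0),
\end{equation}
and for their contact symmetries, which include the point ones. We list all equations~\eqref{eq:E} with at least ten linearly independent symmetries. Exactly one of them, Cartan's $G_2$-invariant equation, has a finite-dimensional symmetry algebra.

Answers were known for several subclasses. Vranceanu~\cite{Vr} and The~\cite{The08} proved the sharp bound nine for hyperbolic equations of generic type, i.e., for those that belong to neither the Monge--Amp\`ere nor the Goursat class. Cartan~\cite{Car} obtained the bound fourteen for parabolic equations associated with $(2,3,5)$-distributions, and The~\cite{The18} studied those associated with fields of twisted cubics. Magadeev~\cite{Mag} settled evolution equations. Generic hyperbolic Monge--Amp\`ere equations were considered in~\cite{MVY}. We know of no bound valid for all Monge--Amp\`ere, Goursat or elliptic equations. These classes contain geometric structures of infinite type, so that the usual approach to symmetry gaps~\cite{Kr,KT} does not apply to them directly.

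Equations with infinite groups of \emph{point} transformations were studied by Medolaghi~\cite{Med}, and equations invariant under the Witt algebra were constructed by Zhdanov and Huang~\cite{ZH}. We therefore claim no novelty for the individual equations in our list. What is new is that the list is exhaustive for contact symmetries, and that ten symmetries suffice to place an equation in it.

We work with leading terms of symmetries at a point, as in Tanaka theory~\cite{Tan}. It is classical that structures of infinite type are recognized by elements of rank one in the isotropy algebra~\cite{GQS}. Our main step is to show that, for hyperbolic and elliptic equations, an algebra that is too large contains a nonzero symmetry vanishing on a whole characteristic hypersurface, unless the equation is semilinear of a very special form. One such symmetry generates a family parameterized by an arbitrary function, and these families can be classified.

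The paper is organized as follows. Section~\ref{sec:lead} introduces leading terms, and Section~\ref{sec:res} collects the results. Equations without symmetries of rank one are treated in Section~\ref{sec:fin}. Goursat equations and hyperbolic and elliptic Monge--Amp\`ere equations are studied in Section~\ref{sec:hyp}, and their normal forms are derived in Section~\ref{sec:fun}. Parabolic Monge--Amp\`ere equations are considered in Section~\ref{sec:par}. Section~\ref{sec:concl} discusses the scope of the results.

\section{Leading terms of contact symmetries}\label{sec:lead}

All objects are analytic over $\K=\mathbb R$ or $\K=\mathbb C$, and the consideration is local. Real equations are complexified unless stated otherwise. We write $p,q,r,s,t$ for $u_x,u_y,u_{xx},u_{xy},u_{yy}$, and $\DD_x,\DD_y$ for the total derivatives. The space~$M$ with the coordinates $(x,y,u,p,q)$ carries the contact distribution~$C$ with the frame
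\begin{equation}\label{eq:frame}
\p_x+p\p_u,\quad \p_y+q\p_u,\quad \p_p,\quad \p_q
\end{equation}
and with a conformal symplectic structure. For a distribution $V$ we put $V'=V+[V,V]$. The variables $(r,s,t)$ are affine coordinates on the Grassmannian of Lagrangian planes in~$C_m$, $m\in M$. The equation~$\E$ cuts out a surface~$\Sigma_m$ in this Grassmannian.

We identify a contact vector field with its generating function $Q(x,y,u,p,q)$. It is a symmetry if and only if $Q$ satisfies the linearization of~$\E$ in view of~$\E$. The Lie bracket is
\[
\{Q,R\}=QR_u-RQ_u+R_p\DD_xQ-Q_p\DD_xR+R_q\DD_yQ-Q_q\DD_yR .
\]
By $\g$ we denote the algebra of all symmetries on the connected domain under consideration. The domain is shrunk whenever convenient, which can only enlarge~$\g$.

Choose contact coordinates centered at $m$, and assign weight~1 to $x,y,p,q$ and weight~2 to~$u$. Let $P_k$ be the space of polynomials of weight~$k$. Let $\g^k(m)$ consist of the symmetries of weighted order at least~$k$ at~$m$, and let $\s_k=\s_k(m)\subseteq P_k$ be the space of their terms of weight~$k$. The codimension of~$\g^k(m)$ is generically constant and does not exceed $\dim(P_0+\dots+P_{k-1})$. We can thus assume that for $k\le6$ it is constant and does not grow under further shrinking.

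Note that $\dim(P_0+P_1)=5$. A symmetry from $\g^2(m)$ vanishes at~$m$ and acts on~$C_m$. This identifies $P_2$ with $\mathfrak{csp}(C_m)=\langle z\rangle\oplus\mathfrak{sp}(C_m)$, where $z=u-\frac12(xp+yq)$ and $\mathfrak{sp}(C_m)$ consists of the quadratic forms in $x,y,p,q$. The square of a nonzero linear form is called a \emph{transvection}. For example, $y^2$ acts on~$C_m$ with kernel $\{dy=0\}$ and image $\langle\p_q\rangle$, and it acts on the Grassmannian as~$2\p_t$.

The \emph{frozen equation} at~$m$ is $H(m,r,s,t)=0$. Let $\hg_k\subseteq P_k$ be the space of its symmetries of weight~$k$. Then $\hg_2=\langle z\rangle\oplus\h$, where $\h$ is the stabilizer of~$\Sigma_m$ in $\mathfrak{sp}(C_m)$. For $Y\in C_m$, let $\hat Y$ be the constant combination of
\[
\p_x,\quad \p_y,\quad \p_p+x\p_u,\quad \p_q+y\p_u
\]
that equals $Y$ at~$m$. These fields commute with the frame~\eqref{eq:frame} and map $\hg_k$ to~$\hg_{k-1}$. In the coordinates $(x,y,p,q,z)$ we have
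\[
\hat Y=\p_Y+\tfrac12\omega_Y\p_z,\qquad [\hat Y,\hat Y']=-\omega(Y,Y')\p_z,
\]
where $\omega$ is the symplectic form and $\omega_Y=\omega(Y,\cdot)$.

The following lemma is standard. Its second assertion is the regularity property used in~\cite{KT}.

\begin{lemma}\label{lem:gr}
{\rm(a)} $\s_k\subseteq\hg_k$ and $\{\s_i,\s_j\}\subseteq\s_{i+j-2}$.
{\rm(b)} $\hat Y\s_k\subseteq\s_{k-1}$ for all $Y\in C_m$.
{\rm(c)} If $\s_k=0$ on the domain, then $\dim\g=\sum_{j<k}\dim\s_j$.
\end{lemma}

\begin{proof}
The weighted dilations fix $(r,s,t)$. In the limit they take $\E$ to the frozen equation and a rescaled symmetry to its leading term. Together with $\{P_i,P_j\}\subseteq P_{i+j-2}$, this gives~(a).

Let $Q\in\g^k(m)$, and let $Q_1,\dots,Q_N$ span a complement to $\g^k(m)$. There are unique analytic functions~$c_i$, vanishing at~$m$, with $Q^{m'}:=Q+\sum c_i(m')Q_i\in\g^k(m')$. For $Y\in C_m$ put $\delta_YQ=\sum(Yc_i)Q_i\in\g$. A function has order at least~$k$ at a point if and only if all words~$w$ of length less than~$k$ in the fields~\eqref{eq:frame} annihilate it at this point. Differentiating $(wQ^{m'})(m')=0$ along~$Y$ gives $(w\,\delta_YQ)(m)=-(YwQ)(m)=-(w\hat YQ)(m)$. Therefore,
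\begin{equation}\label{eq:delta}
\delta_YQ+\hat YQ\ \text{ has order at least $k$ at $m$},
\end{equation}
which proves~(b). If $\s_k=0$, then the derivatives of the family $Q^{m'}$ along~$C$ lie both in $\g^k(m')$ and in its complement. Hence all $c_i$ are zero, and $Q$ vanishes at every point. This proves~(c).
\end{proof}

Let $E\subset C$ be a distribution of rank three, and center the coordinates so that $E_m=\{dy=0\}$. For a fixed $k\ge2$, let $\n(m)$ consist of the symmetries from $\g^k(m)$ whose term of weight~$k$ is a multiple of~$y^k$. We define $Q^{m'}$ and $\delta_YQ$ as above, with $\n$ in place of~$\g^k$.

\begin{lemma}\label{lem:leaf}
Suppose that $\delta_Y\n(m)\subseteq\n(m)$ for all $m$ and all $Y\in E_m$. This holds, in particular, if $\s_k\subseteq\langle y^k\rangle$. Then each element of~$\n(m)$ vanishes on the $E$-orbit of~$m$. If, moreover, $y^k\in\s_k$, then $E$ has a nonconstant first integral.
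\end{lemma}

\begin{proof}
The particular case follows from~\eqref{eq:delta}, since $\hat Yy^k=0$ for $Y\in E_m$. As in the proof of~(c), the assumption means that the $c_i$ are first integrals of~$E$. Thus $Q=Q^{m'}$ vanishes at each point~$m'$ of the orbit. If $Q$ has the leading term~$y^k$ and $Y\notin E_m$, then $\delta_YQ\ne0$ by~\eqref{eq:delta}, so that some $c_i$ is nonconstant.
\end{proof}

A first integral of~$E$ can be taken as the coordinate~$y$ of a contact chart. Then the line field $E^\perp$ is spanned by~$\p_q$, the $E$-orbits are the \emph{slices} $y=\mathrm{const}$, and the contact fields preserving~$E$ are
\begin{equation}\label{eq:form}
Q=\tau(y)q+\phi(x,y,u,p).
\end{equation}
Any family of contact transformations of $(x,u,p)$ with the parameter~$y$ extends to a contact transformation of~$M$ that preserves this setting.

\section{Results of classification}\label{sec:res}

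\begin{theorem}\label{thm:main}
Let an analytic equation~\eqref{eq:E} admit at least ten linearly independent contact symmetries. Then, near each point of an open dense subset of~$\E$, it is contact equivalent over~$\K$ to one of the following:
\begin{enumerate}\itemsep0pt
\item[\rm(i)] a linear equation;
\item[\rm(ii)] Cartan's parabolic equation $9r^2+12t^2(rt-s^2)+32s^3-36rst=0$;
\item[\rm(iii)] the elliptic Liouville equation $u_{xx}+u_{yy}=\pm{\rm e}^u$;
\item[\rm(iv)] a hyperbolic equation $u_{xy}=f$ from Table~{\rm\ref{tab}}.
\end{enumerate}
For hyperbolic and elliptic Monge--Amp\`ere equations, nine symmetries suffice. Conversely, the symmetry algebra of~{\rm(ii)} is the fourteen-dimensional algebra~$G_2$, and all the other listed equations have infinite-dimensional local symmetry algebras.
\end{theorem}

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.35}
\caption{Hyperbolic equations $u_{xy}=f$ with symmetries depending on an arbitrary function}\label{tab}
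\medskip
\begin{tabular}{|c|l|l|}\hline
N&\hfil$f$&\hfil Generating function\\\hline
1&$F(x,y,p,r)$&$g$\\
2&$u-xp+F(x,y,r)$&$xg+g'$\\\hline
3&$qF(x,u,p,r)$&$gq$\\
4&${\rm e}^uF(x,p,r)$&$gq+g'$\\
5&$up+p^2F(x,r/p)$&$gq+g'u+g''$\\
6&$u-xp+\frac12p^2-xpr+x^2F(r)$&$gq+g'(2u-xp)+g''x+g'''$\\
7&$u-xp+2pr+\frac14x^2r+cr^3$&$gq+g'(3u-xp)+2g''p+g'''x+g^{(4)}$\\
8&$u-\frac35xp+\frac1{10}x^2r+\frac{25}4r^2$&$gq+g'(4u-xp)+5g''p+\frac15g'''x^2+g^{(4)}x+g^{(5)}$\\\hline
\end{tabular}

\medskip
Here $p=u_x$, $q=u_y$, $r=u_{xx}$, the functions $F$ and $g=g(y)$ are arbitrary, and $c$ is a constant.
\end{table}

Define the \emph{local symmetry dimension} of~$\E$ as the supremum of $\dim\g$ over all connected open pieces of~$\E$.

\begin{corollary}\label{cor:gap}
The local symmetry dimension of an equation~\eqref{eq:E} is at most~$9$, equal to~$14$, or infinite. For hyperbolic and elliptic Monge--Amp\`ere equations it is at most~$8$ or infinite. Each of the bounds $9$ and~$8$ is attained by both a hyperbolic and an elliptic equation.
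\end{corollary}

\begin{corollary}\label{cor:ell}
A real elliptic equation with at least ten contact symmetries is, near generic points, contact equivalent to a linear equation or to the Liouville equation. A parabolic one is contact equivalent to a linear equation or to Cartan's equation.
\end{corollary}

The converse part of Theorem~\ref{thm:main} is classical for (i)--(iii), and for Table~\ref{tab} it follows from the computations in Section~\ref{sec:fun}. For the direct part, it suffices to show that any open piece of~$\E$ contains a smaller one on which either the dimension bound holds or the equation is equivalent to a listed one. This is done in Sections~\ref{sec:fin}--\ref{sec:par}. The examples required for Corollary~\ref{cor:gap} are given at the ends of Sections~\ref{sec:fin} and~\ref{sec:hyp}.

We use the following known results.
\begin{enumerate}\itemsep0pt
\item[(R1)] A hyperbolic (resp.\ elliptic) Monge--Amp\`ere equation whose characteristic distributions $V_1$, $V_2$ have integrable derived distributions is contact equivalent to the wave (resp.\ Laplace) equation. This goes back to Lie, see \cite{BGG,KLR}.
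\item[(R2)] The symmetry algebra of a $(2,3,5)$-distribution has dimension at most seven, unless the distribution is flat, with the local symmetry algebra~$G_2$~\cite{Car}.
\item[(R3)] The symmetry algebra of a field of Legendrian twisted cubics in $\mathbb P(C)$ has dimension at most seven, unless the field is flat. In the flat case, the Lagrangian planes meeting the cubics form an equation equivalent to~(ii) \cite{KT,The18}.
\item[(R4)] The contact symmetry algebra of an evolution equation of order $n\ge2$ has dimension at most $n+5$, unless the equation is linearizable by a contact transformation~\cite{Mag}.
\end{enumerate}

\section{Equations without transvections}\label{sec:fin}

After shrinking the domain, $\h$ contains a transvection either at all points or at none. We start with the second case. Subalgebras of $\mathfrak{sp}(4)$ without transvections were studied in another context in~\cite{AS}.

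\begin{lemma}\label{lem:h}
If $\h$ contains no transvection, then either $\dim\h\le2$ or $\Sigma_m$ consists of Lagrangian planes meeting a Legendrian twisted cubic.
\end{lemma}

\begin{proof}
The surface $\Sigma_m$ is not contained in a hyperplane section of the Grassmannian, since any such section is equivalent to $s=0$ or $r=0$ and thus admits a transvection.

If $\h$ is not solvable, it contains a copy of~$\fsl_2$. There are three conjugacy classes of such subalgebras in $\mathfrak{sp}(4)$. The first contains transvections. The second is represented by $\langle xq,yp,xp-yq\rangle$, and its invariant surfaces are the hyperplane sections $rt-s^2=\mathrm{const}$. The third acts irreducibly on~$C_m$. It acts on the Grassmannian as on the quadric of binary quartics with vanishing quadratic invariant. There it has an open orbit, whose complement is the surface from the statement.

If $\h$ is solvable, we can assume $\h\subseteq\langle xp,yq\rangle+\mathfrak u$, where $\mathfrak u=\langle yp,x^2,xy,y^2\rangle$. Suppose that $\dim(\h\cap\mathfrak u)\ge2$. A pencil of binary quadratic forms contains a square. Hence $\h\cap\mathfrak u$ is spanned by one form $a(x,y)$ and an element $yp+\cdots$. Their bracket $ya_x$ must be a multiple of~$a$, which gives $a\in\langle y^2\rangle$, a contradiction.

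Therefore, if $\dim\h\ge3$, then $\h$ projects onto $\langle xp,yq\rangle$. After a conjugation it contains a generic element of this Cartan subalgebra, and so it is the sum of the Cartan subalgebra and one short root space. Up to the Weyl group, $\h=\langle xp,yq,xy\rangle$. This algebra acts by $2r\p_r+s\p_s$, $s\p_s+2t\p_t$ and~$\p_s$. Its only invariant surfaces in the chart are $r=0$ and $t=0$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:nine}
If $\h$ contains no transvection and $\dim\h\le2$, then $\dim\hg_3\le1$ and $\hg_4=0$. Hence $\dim\g\le5+3+1=9$.
\end{lemma}

\begin{proof}
Let $0\ne Q=z\lambda+c\in\hg_3$, where $\lambda$ is a linear and $c$ is a cubic form in $x,y,p,q$. Then $\hat YQ=\lambda(Y)z+A_Y$ with $A_Y\in\h$. If $\lambda=0$, then the first derivatives of~$c$ span a space of dimension at most two. In this case $c$ is a binary form, and this span contains a square. Therefore $\lambda\ne0$, and $Q$ is determined by~$\lambda$.

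The kernel $K$ of $Y\mapsto A_Y$ has dimension at least two. For $Y,Y'\in K$, computing $[\hat Y,\hat Y']Q$ gives
\[
\lambda(Y')\omega_Y-\lambda(Y)\omega_{Y'}=-2\omega(Y,Y')\lambda .
\]
Evaluating at $Y$ and~$Y'$, we get $\omega(Y,Y')\lambda(Y)=\omega(Y,Y')\lambda(Y')=0$. If $\omega(Y,Y')\ne0$, the displayed identity then yields $\lambda=0$. So $K$ is a Lagrangian plane, and the same identity shows that $\lambda|_K=0$.

Choose coordinates with $K=\langle\p_p,\p_q\rangle$ and $\lambda=x$. Then $Q=x(u-xp-yq)+a(x,y)$, and $\h$ is spanned by
\[
A_1=-\tfrac32xp-\tfrac12yq+a_x,\qquad A_2=-xq+a_y,\qquad\text{with}\quad\{A_1,A_2\}=A_2 .
\]
This relation determines $A_1$ modulo $A_2$ in terms of~$\h$. Each element $A_1+\mathrm{const}\cdot A_2$ acts on~$P_1$ with the simple eigenvalues $\pm\frac32,\pm\frac12$, and $\lambda$ is its eigenvector for~$\frac32$. Thus $\h$ determines $\lambda$ up to a factor, and $\dim\hg_3\le1$.

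For $R\in\hg_4$ we have $\hat YR=\mu(Y)Q$ with a linear form~$\mu$. Suppose that $\mu\ne0$. Since $\omega$ does not vanish on $\ker\mu$, we get $R_z=0$, and so the fields $\hat Y$ commute on~$R$. Then $\hat YQ=0$ for all $Y\in\ker\mu$, which contradicts $\dim K=2$. Hence $R=0$.
\end{proof}

In view of (R3), this proves Theorem~\ref{thm:main} for equations without transvections. The bound is attained by $u_{xx}u_{yy}^3=\pm1$, whose symmetries are spanned by
\[
1,\quad x,\quad y,\quad xy,\quad p,\quad q,\quad 2u-xp-yq,\quad 3u-2yq,\quad x(u-xp),
\]
see~\cite{The08}. The two signs give an elliptic and a hyperbolic equation, which are equivalent over~$\mathbb C$.

\section{Goursat and Monge--Amp\`ere equations}\label{sec:hyp}

From now on $\h$ contains a transvection, say~$y^2$. Then $\Sigma_m$ is a cylinder over a curve in the $(r,s)$-plane. Up to a linear change, it is given by $s=f(r)$ with $f''\ne0$, by $s=0$, or by $r=0$. The last two cases correspond to Monge--Amp\`ere equations, and the case $r=0$ is the parabolic one. In this section we reduce the first two cases to the following condition.

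\medskip\noindent
(F)\ \emph{In suitable contact coordinates over~$\K$, the equation has the form $u_{xy}=f(x,y,u,p,q,r)$. On any subdomain, all its symmetries have the form~\eqref{eq:form}, and $\s_4\subseteq\langle y^4\rangle$ at generic points. For each generic slice, some nonzero symmetry vanishes on this slice.}

\begin{lemma}\label{lem:gour}
If the frozen equations have the form $s=f(r)$ with $f''\ne0$, then $\dim\g\le9$ or {\rm(F)} holds.
\end{lemma}

\begin{proof}
The only lines on $\Sigma_m$ are its rulings. Each ruling consists of the Lagrangian planes through a vector $\p_x+r\p_p+f(r)\p_q$, and these vectors span $E_m=\{dy=0\}$. Hence the distribution~$E$ is invariant under all symmetries, and it is real if $\E$ is real.

For the same reason, the symmetries of the frozen equation have the form~\eqref{eq:form}. The coefficient of~$q$ in their determining equation gives $\phi=a(y)u+b(x,y,p)$. The remaining equation is
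\begin{equation}\label{eq:G}
(\tau'+a+b_{xp}+rb_{pp})f+a'p+b_{xy}+rb_{yp}=(ar+b_{xx}+2rb_{xp}+r^2b_{pp})f'.
\end{equation}
We claim that, for $k\ge3$,
\begin{equation}\label{eq:claim}
Q\in\hg_k,\quad \p_xQ\in\langle y^{k-1}\rangle,\quad (\p_p+x\p_u)Q\in\langle y^{k-1}\rangle\quad\Longrightarrow\quad Q\in\langle y^k\rangle .
\end{equation}
Indeed, the commutator of the two operators gives $Q_u=0$. Hence $Q=y^{k-1}(c_0q+c_1x+c_2p+c_3y)$, and \eqref{eq:G} reduces to $c_0f+c_1+c_2r=0$.

Let $N\subseteq\hg_2$ be the subalgebra singled out by $\tau=a=0$. By~\eqref{eq:G}, the homomorphism $b\mapsto b|_{y=0}$ from $N$ to~$\fsl_2$ has the kernel~$\langle y^2\rangle$. If its image were at least two-dimensional, it would contain $x^2$ and $xp$ after a symplectic change of $(x,p)$. The first of these elements forces $f$ to be quadratic, and the second forces $2rf'-f$ to be affine. This contradicts $f''\ne0$. So the image is at most one-dimensional, and $\dim\hg_2\le4$.

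Let $Q\in\hg_3$. Both $\p_xQ$ and $(\p_p+x\p_u)Q$ belong to~$N$. If $b|_{y=0}=0$, then $Q\in\langle y^3\rangle$ by~\eqref{eq:claim}. Otherwise the cubic $b|_{y=0}$ has proportional derivatives, and we can assume that it is a multiple of~$x^3$. Then $f$ is quadratic, and a further linear change gives $f=r^2$. In this case \eqref{eq:G} has the solution
\[
\Pi=y^2q+xyp-yu+\tfrac1{12}x^3,\qquad\text{with}\quad \{y^j,\Pi\}=(j-1)y^{j+1}.
\]
Thus $\hg_3$ is either $\langle y^3\rangle$ or $\langle y^3,\Pi\rangle$. For $Q\in\hg_4$, both derivatives in~\eqref{eq:claim} have zero $\tau$-component and are hence multiples of~$y^3$. Therefore $\hg_4=\langle y^4\rangle$.

If $\s_4=\langle y^4\rangle$ or $\s_3=\langle y^3\rangle$, then Lemma~\ref{lem:leaf} provides a first integral~$y$ of~$E$ and nonzero symmetries vanishing on the slices. In the corresponding chart the equation does not involve~$t$, which gives~(F). Otherwise $\s_4=0$. Then $\s_3$ is not two-dimensional because $\{y^3,\Pi\}\ne0$. If $\s_3=0$, then $\dim\g\le5+4$. If $\s_3=\langle\Pi+cy^3\rangle$, then $y^2\notin\s_2$ because $\{y^2,\Pi\}=y^3$, and so $\dim\g\le5+3+1$.
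\end{proof}

Now let the frozen equations be equivalent to $s=0$. Then $C=V_1\oplus V_2$, where $V_1$ and $V_2$ are skew-orthogonal symplectic planes, and $\Sigma_m$ consists of Lagrangian planes that meet both. The distributions $V_i$ are real for hyperbolic equations and conjugate to each other for elliptic ones. Since $V_1'/V_1\cong TM/C$ and $TM/V_1'\cong V_2$, the bracket defines a tensor
\[
\kappa_1\colon V_1\otimes TM/C\to V_2,\qquad\text{and similarly}\quad \kappa_2\colon V_2\otimes TM/C\to V_1 .
\]
By (R1), we can assume that $\kappa=(\kappa_1,\kappa_2)\ne0$. The algebra~$\s_2$ annihilates~$\kappa$.

The symmetries of $s=0$ are $a(x,p)+b(y,q)+cu$. In particular, $\hg_2$ consists of the pairs from $\mathfrak{gl}(V_1)\oplus\mathfrak{gl}(V_2)$ with equal traces, and the trace is the action on $TM/C$. An element of $\fk_i:=\s_2\cap\fsl(V_i)$ annihilates a nonzero tensor from $V_1\otimes V_2$ and is thus nilpotent. So $\fk_i$ is either zero or spanned by a transvection. In the latter case its image $v_i\subset V_i$ is determined by~$\kappa$ and defines an invariant line field.

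\begin{lemma}\label{lem:MA}
{\rm(a)} If $\fk_1=\fk_2=0$, then $\dim\g\le8$.
{\rm(b)} If $\fk_i\ne0$, then $v_i^\perp$ has a first integral.
{\rm(c)} If exactly one of $\fk_1$, $\fk_2$ is nonzero, then {\rm(F)} holds.
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:gr}(b) gives $\s_3=0$. Both projections $\s_2\to\mathfrak{gl}(V_i)$ are injective. If $\dim\s_2=4$, then the center of $\s_2$ acts on~$C_m$ by nonzero scalars. This is impossible since $\kappa\ne0$. So $\dim\g\le5+3$.

(b) Let $\fk_2=\langle y^2\rangle$. Choose frames $Y_1,Y_2$ of~$V_1$ and $v,W$ of~$V_2$, where $v$ spans~$v_2$. Then $E=v_2^\perp=V_1\oplus v_2$. Define $b\in V_1^*$ by $[v,Y]\equiv b(Y)W\bmod E$. For a symmetry~$X$, viewed as a vector field, write
\[
[X,Y_i]=\sum\nolimits_jA_i^jY_j,\qquad [X,v]=\lambda v,\qquad [X,W]=\nu v+\mu W .
\]
Take $k=2$ in the definition of~$\n$. The elements of~$\n(m)$ are the symmetries for which $X$, $A$, $\lambda$ and~$\mu$ vanish at~$m$, and some of them have $\nu(m)\ne0$. Let $X\in\n(m)$. Apply the Jacobi identity to $[X,[v,Y_i]]$ and $[X,[W,Y_i]]$ at~$m$. Since $[v,Y_i]$ and $[W,Y_i]$ lie in~$C$, comparing components gives
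\begin{equation}\label{eq:Jac}
Y_i\lambda=-b(Y_i)\nu,\qquad vA_i^j=0,\qquad Y_i\mu=b(Y_i)\nu\qquad\text{at } m .
\end{equation}
For $Y\in E_m$, the symmetry $\delta_YX$ vanishes at~$m$ by~\eqref{eq:delta}. Its coefficients $\tilde A,\tilde\lambda,\tilde\mu$ at~$m$ are equal to $-YA$, $-Y\lambda$, $-Y\mu$.

Suppose that $b(Y_i)\nu\ne0$ and take $Y=Y_i$. By~\eqref{eq:Jac}, $\tilde\lambda=-\tilde\mu\ne0$. Thus $\delta_YX$ is traceless on~$V_2$, and hence also on~$V_1$. The invariance of~$b$ means that $b\circ\tilde A=(\tilde\mu-\tilde\lambda)b$. So the eigenvalues of $\delta_YX$ are $\pm2\tilde\lambda$ on~$V_1$ and $\pm\tilde\lambda$ on~$V_2$. Such an element annihilates no nonzero tensor from $V_1\otimes V_2$, which contradicts $\kappa\ne0$. Therefore $b=0$.

It follows that $[v,E]\subseteq E$ and $E'=V_1'+v_2$. The Jacobi identity gives $[v,E']\subseteq E'$. The image of~$\kappa_1$ lies in~$v_2$ because $y^2$ annihilates~$\kappa_1$, and so $[V_1,E']\subseteq E'$. Hence $E'$ is an integrable distribution of rank four.

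(c) Let $\fk_1=0$ and $\fk_2\ne0$. The equation is then not elliptic, and $v_2$ is real if $\E$ is real. For $Y=Y_i$ we have $\tilde\lambda=\tilde\mu=0$ since $b=0$. Subtracting a multiple of~$y^2$, we get $\tilde A\in\fk_1=0$. For $Y=v$ we have $\tilde A=0$ by~\eqref{eq:Jac}, so that $\delta_YX$ acts by an element of~$\fk_2$. In both cases $\delta_YX\in\n(m)$, and Lemma~\ref{lem:leaf} yields nonzero symmetries vanishing on the slices. Finally, the second derivatives of an element $a(x,p)+b(y,q)$ of~$\s_4$ lie in $\fk_1+\fk_2$. Hence $\s_4\subseteq\langle y^4\rangle$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\fk_1\ne0$ and $\fk_2\ne0$, then the equation is equivalent over~$\K$ to a linear equation, to a hyperbolic or elliptic Liouville equation, or to a hyperbolic equation $u_{xy}=A(y,u)u_x$.
\end{lemma}

The hyperbolic Liouville equation belongs to Case~4 of Table~\ref{tab}. The last equation belongs to Case~3 after permuting $x$ and~$y$.

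\begin{proof}
Let $x$ and $y$ be first integrals of $v_1^\perp$ and~$v_2^\perp$. They are in involution because $v_1\perp v_2$, and so they extend to a contact chart. In the elliptic case we take $y=\bar x$ and $u$ real, and all the changes of~$u$ used in that case are real. The equation becomes $u_{xy}=F(x,y,u,p,q)$, and its symmetries are the point fields $X=\xi(x)\p_x+\tau(y)\p_y+\eta(x,y,u)\p_u$.

We have $V_1=\langle\p_p,\,\p_x+p\p_u+F\p_q\rangle$ and $V_1'=V_1+\langle\p_u+F_p\p_q\rangle$. The transvection~$x^2$ annihilates~$\kappa_1$, so that $\kappa_1(\p_p)=0$, i.e., $F_{pp}=0$. Similarly, $F_{qq}=0$. A change of~$u$ removes the term with~$pq$, and we arrive at
\[
u_{xy}=Ap+Bq+G ,
\]
where $A$, $B$ and $G$ depend on $(x,y,u)$. In the elliptic case $B=\bar A$. The determining equations are $\eta=\alpha(x,y)u+\beta(x,y)$ and
\begin{gather}
\alpha_y=X(A)+\tau'A,\qquad \alpha_x=X(B)+\xi'B,\label{eq:d1}\\
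\eta_{xy}+(\alpha-\xi'-\tau')G=X(G)+A\eta_x+B\eta_y .\label{eq:d2}
\end{gather}
Call a symmetry \emph{special} if its leading term at a generic point $(x_0,y_0,u_0,p_0,q_0)$ is~$x^2$. For it, $\xi,\tau,\xi',\tau',\eta,\alpha,\eta_x,\eta_y$ vanish at this point. By~\eqref{eq:d1} and~\eqref{eq:d2}, the 1-jet of~$X$ and the derivative $\eta_{xy}$ then vanish on the whole line $\Gamma\colon(x,y)=(x_0,y_0)$. Moreover, $(\xi'',\eta_{xx})\ne(0,0)$ at~$u_0$. Computing $\alpha_{xx}$ and, in two ways, $\alpha_{xxy}$ from~\eqref{eq:d1}, we get
\begin{equation}\label{eq:d3}
\alpha_{xx}=\xi''B,\qquad \xi''B_u=0,\qquad \xi''(A_x-B_y)+\eta_{xx}A_u=0\qquad\text{on }\Gamma .
\end{equation}

\noindent{\bf 1.} Let $A_u\ne0$. Then \eqref{eq:d3} implies $\xi''\ne0$ and $B_u=0$, so that the equation is not elliptic. Rescaling $u$ by a function of $(x,y)$, we set $B=0$. Now \eqref{eq:d3} shows that $A_x/A_u$ does not depend on~$u$, and a shift of~$u$ gives $A_x=0$. Differentiating~\eqref{eq:d1} in~$x$, we obtain $\eta_x=0$ for all symmetries. The $x$-derivative of~\eqref{eq:d2} for a special symmetry then yields $\xi''G=0$ on~$\Gamma$. Hence $G=0$. The case $B_u\ne0$ is symmetric.

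\smallskip\noindent{\bf 2.} Let $A_u=B_u=0$. If $G_{uu}=0$, the equation is linear, so let $G_{uu}\ne0$. It follows from \eqref{eq:d1} and the $u$-derivative of~\eqref{eq:d2} that both Laplace invariants $h_1=G_u+AB-A_x$ and $h_2=G_u+AB-B_y$ satisfy
\begin{equation}\label{eq:d4}
X(h)+(\xi'+\tau')h=0 .
\end{equation}
For a special symmetry, the first two $x$-derivatives of~\eqref{eq:d4} on~$\Gamma$ give $\xi''=0$ and $\beta_{xx}h_u+\xi'''h=0$, where $\beta_{xx}\ne0$. Hence $\xi'''\ne0$ and $\p_uh_i=\mu h_i$ with a common function $\mu(x,y)\ne0$. As $\p_uh_1=\p_uh_2$, we have $h_1=h_2$, i.e., $A_x=B_y$. Rescaling $u$ thus gives $A=B=0$.

Now $\alpha$ is constant, and \eqref{eq:d4} implies $X(\mu)+\alpha\mu=0$. The third $x$-derivative of this equation for a special symmetry gives $\mu_x=0$. Similarly, $\mu_y=0$. A scaling and a shift of~$u$ reduce $G$ to $\pm{\rm e}^u+G^0(x,y)$. Then \eqref{eq:d4} gives $\eta=-\xi'-\tau'$, and \eqref{eq:d2} becomes $X(G^0)+(\xi'+\tau')G^0=0$. Its second $x$-derivative for a special symmetry is $\xi'''G^0=0$, and so $G^0=0$.
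\end{proof}

The bound in Lemma~\ref{lem:MA}(a) is attained by the equations of affine spheres,
\[
u_{xx}u_{yy}-u_{xy}^2=\pm(u-xu_x-yu_y)^4 .
\]
They admit the linear action of $\fsl_3$ on $(x,y,u)$, and a direct computation gives $\kappa\ne0$. The isotropy subalgebra~$\fsl_2$ preserves no line in $V_1$ or~$V_2$, so that $\fk_1=\fk_2=0$ and $\dim\g=8$.

\section{Symmetries depending on an arbitrary function}\label{sec:fun}

\begin{proposition}\label{pro:F}
An equation satisfying~{\rm(F)} is contact equivalent over~$\K$ to a linear equation or to an equation from Table~{\rm\ref{tab}}.
\end{proposition}

\begin{proof}
We work over~$\K$. The linearization operator $\ell=\DD_x\DD_y-f_r\DD_x^2-f_p\DD_x-f_q\DD_y-f_u$ satisfies
\begin{equation}\label{eq:l}
\ell\big(c(y)Q\big)=c\,\ell Q+c'\Lambda Q,\qquad \Lambda:=\DD_x-f_q .
\end{equation}

\noindent{\bf 1.} \emph{Structure of the symmetry algebra.}
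By Lemma~\ref{lem:leaf}, the elements of $\g^4(m)$ vanish on the slice through a generic point~$m$. Hence the restrictions of symmetries to a slice span a space whose dimension is bounded independently of the subdomain. Choose a subdomain and symmetries $Q_1,\dots,Q_n$ that are linearly independent on each slice, with $n$ as large as possible. Any local symmetry then has the form $\sum c_i(y)Q_i$. By~\eqref{eq:l}, such a sum is a symmetry if and only if $c'(y)\in K(y)$, where $K(y)\subseteq\K^n$ consists of the vectors~$a$ with $\Lambda\sum a_iQ_i=0$ on the slice. We can assume that $\dim K(y)$ is constant. It is positive because some nonzero symmetry vanishes on a slice.

Suppose that $\dim K(y)\ge2$. The ratio of two independent functions $\sum a_iQ_i$, $a\in K(y)$, is nonconstant on the slice. So for a generic point~$m$, placed at the origin, there is a section $a(y)$ of~$K$ such that $\sum a_iQ_i$ vanishes at~$m$ and has nonzero differential on~$E_m$. The symmetry with $c=\int_0^yy^2a\,dy$ has a leading term of weight four that is not a multiple of~$y^4$. This contradicts~(F). Thus $K(y)$ is spanned by a single vector~$\psi(y)$.

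We solve the system $c'\in\langle\psi\rangle$ as in Brunovsk\'y's normal form~\cite{Bru}. Let $W\subseteq\K^n$ be the span of the values of~$\psi$, and let $\dim W=k+1$. Near a generic~$y$, the vectors $\psi,\psi',\dots,\psi^{(k)}$ form a basis of~$W$. Choose a nonzero $\zeta(y)\in W^*$ that annihilates the first~$k$ of them. Then $\zeta,\zeta',\dots,\zeta^{(k)}$ is a basis of~$W^*$. A $W$-valued function~$c$ solves the system if and only if $\zeta^{(j)}(c)=g^{(j)}$ for $j\le k$, where $g:=\zeta(c)$. Therefore, the $W$-valued solutions give the symmetries
\[
Q_g=\sum_{j=0}^kA_jg^{(j)}(y),
\]
where $g$ is arbitrary and $A_0,\dots,A_k$ are functions of the form~\eqref{eq:form} that are linearly independent on each slice. For any other symmetry, $c$ is constant modulo~$W$.

The coefficients $c_i$ of $\{Q_g,Q_h\}$ are bidifferential expressions in $g$ and~$h$. A bidifferential expression that is constant for all $g$ and~$h$ vanishes. Hence $\{Q_g,Q_h\}=Q_{B(g,h)}$ with a skew-symmetric bidifferential operator~$B$. We also write $Lg$ for the $\tau$-component of~$Q_g$, where $L$ is a linear differential operator. The next two steps parallel Kirillov's description of local Lie algebras~\cite{Kir}.

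\smallskip\noindent{\bf 2.} \emph{The case $L=0$.}
Here $\{Q_g,Q_h\}=\sum\{A_i,A_j\}g^{(i)}h^{(j)}$ has order at most~$k$ in~$g$. A nonzero skew-symmetric~$B$ has positive order in~$g$, and then $Q_{B(g,h)}$ would have order greater than~$k$. So $B=0$, and the $A_j$ commute.

By a $y$-dependent contact transformation we set $A_k=1$. Then no $A_j$ depends on~$u$. If $k\ge1$, we can further set $A_{k-1}=x$, and then all $A_j$ depend only on $(x,y)$. The invariance condition is
\[
Q_{xy}=f_rQ_{xx}+f_pQ_x+f_qQ_y+f_uQ\qquad\text{for}\quad Q=Q_g .
\]
For $k=0$ it means $f_q=f_u=0$, which is Case~1. For $k=1$ it means $f_q=0$, $f_u=1$, $f_p=-x$, which is Case~2. For $k\ge2$, the values of $Q,Q_x,Q_{xx},Q_y$ at a generic point $(x,y)$ are arbitrary. Then $f_u,f_p,f_q,f_r$ depend only on $(x,y)$, and the equation is linear.

\smallskip\noindent{\bf 3.} \emph{The case $L\ne0$.}
Comparing $\tau$-components gives $LB(g,h)=Lh\,(Lg)'-Lg\,(Lh)'$. The terms of highest order in~$g$ show that $B(g,h)=g'Lh+gL_0h$ for some operator~$L_0$. By skew-symmetry, $B$ has order one in~$h$ and contains no term $g'h'$. Hence $L$ has order zero. Rescaling $g$, we get $L=1$ and $B(g,h)=g'h-gh'$.

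The vector field~$A_0$, which is $Q_g$ with $g=1$, is transversal to the slices. We rectify it to $A_0=q$. The relation $\{Q_g,q\}=Q_{g'}$ means that $A_1,\dots,A_k$ are functions of $(x,u,p)$ only. Shift~$y$ so that the slice $y=0$ meets the domain. The restrictions $e_i=(i+1)!\,A_{i+1}$ of $Q_{y^{i+1}}$ to this slice satisfy
\begin{equation}\label{eq:witt}
\{e_i,e_j\}=(i-j)e_{i+j},\qquad e_i=0\ \text{ for } i\ge k .
\end{equation}
We normalize them by contact transformations of $(x,u,p)$, using $\{\phi,1\}=-\phi_u$ and $\{\phi,x\}=-x\phi_u-\phi_p$.

For $k\ge1$ we set $A_k=1$. For $k\ge2$, \eqref{eq:witt} gives $\p_uA_1=k-1$ and $\p_uA_j=0$ for $j\ge2$.

If $k=2$, then $A_1=u+a(x,p)$ projects to a nonzero vector field on the $(x,p)$-plane. Taking its first integral as the new~$x$, we get $a=a(x)$, and a shift of~$u$ gives $A_1=u$.

If $k\ge3$, we set $A_{k-1}=x$. Then \eqref{eq:witt} shows that $A_1=(k-1)u-xp+a(x)$ and that $A_3,\dots,A_k$ depend only on~$x$. In particular, $e_2$ commutes with $e_{k-3}$ if $k\ge6$. This contradicts $\{e_2,e_{k-3}\}=(5-k)e_{k-1}$. Hence $k\le5$.

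For $k=3$, a shift of~$u$ by a function of~$x$ removes~$a$. For $k=4,5$, the bracket $\{e_1,e_{k-2}\}$ gives $\p_pA_2=\frac12k(k-3)$, and such a shift gives $A_2=\frac12k(k-3)p$. Then $\{e_0,e_1\}=-e_1$ means $a'=0$, and we remove $a$ by a constant shift. For $k=5$, the brackets $\{e_1,e_2\}$ and $\{e_0,e_2\}$ give $A_3=\frac15x^2$. We have obtained the generating functions of Cases~3--8, which correspond to $k=0,\dots,5$.

\smallskip\noindent{\bf 4.} \emph{Invariant equations.}
By~\eqref{eq:l}, all $Q_g$ are symmetries if and only if
\[
\ell q=f_y=0,\qquad \Lambda A_k=0,\qquad \ell A_j+\Lambda A_{j-1}=0,\quad j=1,\dots,k .
\]
For $k=0$ we get $f=qf_q$, which is Case~3. For $k\ge1$ we get $f_q=0$, and then
\begin{gather*}
\ell1=-f_u,\qquad \ell x=-f_p-xf_u,\qquad \ell x^2=-2f_r-2xf_p-x^2f_u,\qquad \ell p=f_x,\\
\ell u=f-uf_u-pf_p-rf_r,\qquad \ell(xp)=f+xf_x-pf_p-2rf_r .
\end{gather*}
For $k=1$ the remaining condition is $f_u=f$. For $k=2$ the conditions are $f_u=p$ and $uf_u+pf_p+rf_r=2f$. For $k\ge3$, the condition with $j=1$ is
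\[
xf_x+(k-1)uf_u+(k-2)pf_p+(k-3)rf_r=(k-1)f,
\]
and the other conditions are $f_u=1$ together with
\begin{align*}
k=3\colon&\quad f_p=p-x-xr;\\
k=4\colon&\quad f_p=2r-x,\quad f_x=\tfrac12xr-p;\\
k=5\colon&\quad f_p=-\tfrac35x,\quad f_r=\tfrac{25}2r+\tfrac1{10}x^2,\quad f_x=\tfrac15(xr-3p).
\end{align*}
The general solutions of these systems are the functions~$f$ of Cases~4--8.
\end{proof}

\section{Parabolic Monge--Amp\`ere equations}\label{sec:par}

It remains to consider frozen equations of the form $r=0$. Here $\Sigma_m$ consists of Lagrangian planes meeting a Lagrangian plane $\cD_m\subset C_m$, and the symmetries of~$\E$ are the contact fields preserving the distribution~$\cD$.

\begin{proposition}\label{pro:par}
A parabolic Monge--Amp\`ere equation is contact linearizable over~$\K$ or has $\dim\g\le9$.
\end{proposition}

\begin{proof}
If $\cD$ is integrable, the equation is equivalent to $u_{xx}=0$, since all Legendrian foliations are locally equivalent. Otherwise $E=\cD'\subset C$ has rank three, and $v=E^\perp\subset\cD$ is an invariant line field. The rank of $E'=[\cD,E]+E$ is four or five.

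\smallskip\noindent{\bf 1.} Let $E'=TM$. Then $\cD$ is a $(2,3,5)$-distribution. The algebra~$G_2$ preserves no line field in the flat distribution, and its proper subalgebras have dimension at most nine. By (R2), $\dim\g\le9$.

\smallskip\noindent{\bf 2.} Let $E'$ be integrable of rank four. Taking its first integral as~$y$, we get $u_{xx}=F(x,y,u,p,q)$, where $F_q\ne0$ since $\cD$ is not integrable. This is an evolution equation, and (R4) applies.

If a real equation is linearizable over~$\mathbb C$, then it is also linearizable over~$\mathbb R$. Indeed, contact transformations between linear second-order evolution equations are point transformations that are fiber-preserving and affine in~$u$, see, e.g., \cite{PKI}. So the fibrations $M\to\{(x,y,u)\}\to\{(x,y)\}$ and the affine structure on the $u$-lines do not depend on the linearization. They are thus invariant under conjugation, and the equation is linear in real coordinates adapted to them.

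\smallskip\noindent{\bf 3.} Let $E'$ be nonintegrable of rank four. Then $v$ is the Cauchy characteristic of~$E$, and $E/v$ is an Engel distribution. By Engel's theorem, there are coordinates $(\xi,w,w_1,w_2,\lambda)$ in which
\[
C=\ker\big(dw_1-w_2\,d\xi+\lambda(dw-w_1\,d\xi)\big),\qquad \cD=\langle\p_\lambda,\ \nabla+G\p_{w_2}\rangle,\qquad \nabla:=\p_\xi+w_1\p_w+w_2\p_{w_1}.
\]
Here $G_\lambda\ne0$ because $\cD'=E$. Each symmetry is the lift of a contact field on the $(\xi,w,w_1)$-space, with a generating function~$\phi$. The $\lambda$-component of the lift is $\lambda\nabla\phi_{w_1}-\nabla\phi_w$.

We apply Section~\ref{sec:lead} to these functions~$\phi$ on the three-dimensional contact space, with the weights $1,2,1$ of $\xi,w,w_1$ and with $z=w-\frac12\xi w_1$. Denote the spaces of leading terms by~$\ft_k$. Then $\dim(\ft_0+\ft_1)\le3$ and $\ft_2\subseteq\mathfrak{gl}_2$. If $\ft_3=0$, then $\dim\g\le7$.

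If $\phi$ has order three at the origin, the invariance of~$\cD$ gives $\nabla^3\phi+G_\lambda\nabla\phi_w=0$ over the origin. Write $\phi\in\ft_3$ as $za+\phi_0$, where $a$ is a linear and $\phi_0$ is a cubic form in $(\xi,w_1)$. For $Y=\p_\xi+w_2\p_{w_1}$ we have $\nabla^3\phi=\hat Y^3\phi=6\phi_0(Y)$. Therefore $\phi_0=c\,a$, where $c\ne0$ is a function that is homogeneous of degree two and does not depend on~$\phi$. In particular, $a\ne0$ and $\phi_0\ne0$ for $\phi\ne0$, and $\dim\ft_3\le2$.

Suppose that $\dim\ft_3=2$. Then $c$ is a quadratic form, and $\ft_3$ consists of all products $a(z+c)$. Since $\ft_2$ preserves~$\ft_3$, we have $\ft_2\subseteq\langle z,c\rangle$. For $Y\in\ker a$, the element $\hat Y\big(a(z+c)\big)=a(\p_Yc+\frac12\omega_Y)$ of $\ft_2$ is thus a multiple of~$c$. It vanishes whenever $a$ does not divide~$c$. Evaluating the second factor at~$Y$ gives $c(Y)=0$ for generic~$Y$, a contradiction.

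So let $\ft_3=\langle\phi\rangle$. Then $\dim\ft_2\le3$, because $\fsl_2$ preserves no line of polynomials of weight three. For $0\ne R\in\ft_4$ we have $\hat YR=\mu(Y)\phi$ with $\mu\ne0$. Take a nonzero $Y\in\ker\mu$ and $Y'$ with $\mu(Y')=1$. The commutator $N=[\hat Y,\hat Y']$ is a nonzero multiple of~$\p_w$ and commutes with $\hat Y$ and~$\hat Y'$. Hence $\hat Y^2\phi=\hat Y^2\hat Y'R=0$, and so $\phi_0(Y)=0$. This leaves finitely many possibilities for $\ker\mu$, so that $\dim\ft_4\le1$.

Suppose finally that $0\ne S\in\ft_5$. Then $\hat Y''S=\nu(Y'')R$ for all vectors~$Y''$, where $\nu\ne0$. If $\nu(Y)=0$, then $NS=0$ and hence $\phi_w=0$, which is impossible. Otherwise we can assume that $\nu(Y)=1$ and $\nu(Y')=0$. Then $NS=-\phi$, which gives $\hat Y'\phi=0$ and $\hat Y\phi=-NR$. On the other hand, $NR=\hat Y\phi$. So $\hat Y\phi=\hat Y'\phi=0$, and $\phi=0$. This contradiction shows that $\ft_5=0$ and $\dim\g\le3+3+1+1=8$.
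\end{proof}

This completes the proof of Theorem~\ref{thm:main} and of Corollaries~\ref{cor:gap} and~\ref{cor:ell}.

\section{Conclusion and discussion}\label{sec:concl}

We have described all analytic second-order equations in two independent variables with at least ten contact symmetries. Cartan's equation turns out to be the most symmetric among all those with finite local symmetry dimension, and no equation has local symmetry dimension between ten and thirteen. The special position of the Liouville equation in the list of~\cite{VBP} is an instance of a general fact: up to contact equivalence, it is the only nonlinearizable elliptic equation with infinitely many symmetries.

Theorem~\ref{thm:main} applies to any class of second-order wave or elliptic equations in two variables. Outside the listed normal forms, a group classification of such a class involves only algebras of dimension at most nine, or at most eight if the class is quasilinear. This holds for point symmetries as well as for contact ones.

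Our results are local and concern generic points of analytic equations. The cases of Table~\ref{tab} overlap for special values of~$F$, and the displayed symmetries need not exhaust the symmetry algebra. We have not classified the equivalences within these cases, nor the equations with at most nine symmetries. Lemmas~\ref{lem:gr} and~\ref{lem:leaf} do not depend essentially on the number of independent variables, and it is natural to ask for the analogous gap in higher dimensions.

\end{document}
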